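\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title[Homogeneous fractional Sobolev spaces]{A short proof of the characterisation of homogeneous fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco, G\'omez-Castro and V\'azquez identified the completion $\D^{s,p}(\R^n)$ of the test functions under the Gagliardo--Slobodecki\u{\i} seminorm, for all $0<s\le1$ and $1\le p<\infty$. We give a short, self-contained proof of their theorem. If $u$ has finite seminorm, the difference of two mollifications of $u$ lies in $W^{1,p}(\R^n)$. It converges to $u$ in seminorm as one scale tends to zero and the other to infinity, apart from a single obstruction when $s=p=n=1$. No fractional truncation estimate is needed, and the approximation is the same for $sp<n$, $sp=n$ and $sp>n$.
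\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fractional Sobolev spaces}
Throughout, $n\ge1$, $0<s\le 1$ and $1\le p<\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $\delta_hu(x)=u(x+h)-u(x)$. For $s<1$, the Gagliardo--Slobodecki\u{\i} seminorm $[u]=[u]_{W^{s,p}(\R^n)}$ is given by
\begin{equation}\label{def}
[u]^p=s(1-s)\iint_{\R^n\times\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy
=s(1-s)\int_{\R^n}\frac{\|\delta_hu\|_p^p}{|h|^{n+sp}}\,dh .
\end{equation}
For $s=1$ we put $[u]=\|\nabla u\|_p$, with the gradient taken in the sense of distributions. Let
\[
X=\big\{u\in L^1_{\rm loc}(\R^n)\,:\,[u]<\infty\big\},
\]
where functions that agree almost everywhere are identified. The seminorm vanishes exactly on the constants, so it is a norm on the quotient $X/\R$ and on $C_c^\infty(\R^n)$.

\subsection{Completions}
The homogeneous Sobolev space $\D^{s,p}(\R^n)$ is the completion of $C^\infty_c(\R^n)$ in this norm. It is the energy space for equations such as $(-\Delta_p)^su=f$ in $\R^n$, where no $L^p$ bound on $u$ is available. Its elements are classes of Cauchy sequences, and one wants to describe them concretely, a question that goes back to Deny and Lions \cite{DL}.

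Suppose that a Banach space $E$ contains $C_c^\infty(\R^n)$ isometrically as a dense subspace. Sending a Cauchy sequence to its limit then defines a linear isometric isomorphism $\mathcal J:\D^{s,p}(\R^n)\to E$. We write $\D^{s,p}(\R^n)\simeq E$ to mean that $E$ has all these properties.

\subsection{Main results: the three ranges}
We prove the following description, due to Brasco, G\'omez-Castro and V\'azquez \cite[Theorems 3.1, 4.4, 5.3 and 5.5]{BGV}. Every space below carries the norm $[\,\cdot\,]$.

\subsubsection*{\sc Subconformal case $sp<n$} With $p^\star_s=np/(n-sp)$, we have (Theorem \ref{thm:sub})
\[
\D^{s,p}(\R^n)\simeq X\cap L^{p^\star_s}(\R^n).
\]

\subsubsection*{\sc Superconformal case $sp>n$} With $\alpha=s-n/p$, we have (Theorem \ref{thm:super})
\[
\D^{s,p}(\R^n)\simeq \big(X\cap C^{0,\alpha}(\R^n)\big)/\R .
\]

\subsubsection*{\sc Conformal case $sp=n$} Here we have (Theorems \ref{thm:conf} and \ref{thm:exc})
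\[
\D^{s,p}(\R^n)\simeq \big(X\cap BMO(\R^n)\big)/\R\quad\text{if }s<n,\qquad
\D^{1,1}(\R)\simeq X\cap C_0(\R)\quad\text{if }s=n=1 .
\]

The main difficulty is the density of test functions, since a function $u\in X$ need not be in $L^p$ and may grow at infinity. Our proof never multiplies $u$ by a cut-off. With $\rho_t$ a mollifier at scale $t$, we write instead
\begin{equation}\label{split}
u=(u-\rho_\varepsilon*u)+(\rho_\varepsilon-\rho_t)*u+\rho_t*u .
\end{equation}
The outer terms have small seminorm when $\varepsilon$ is small and $t$ is large. The middle term belongs to the ordinary space $W^{1,p}(\R^n)$, because its kernel has integral zero, and there the approximation is trivial. This gives $\D^{s,p}(\R^n)\simeq X/\R$ unless $s=p=n=1$. The three ranges matter only afterwards, when we choose representatives.

\subsection{Earlier work}
In \cite{BGV}, density is obtained by mollifying and cutting off. Each range has its own truncation lemma, in which the double integral is split into five regions. The ranges $sp\ge n$ also use null sequences, Mazur's lemma and a weighted estimate for $BMO$ functions. None of these enters our proof.

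For $s=1$, density modulo constants is classical; see Sobolev \cite{So} and Haj\l asz and Ka\l amajska \cite{HK}. The usual argument subtracts the mean over a large annulus, cuts off, and applies the Poincar\'e inequality on the annulus (see \cite[Appendix B]{VW} for $p=n=2$). It has to be modified on the line, and a fractional version requires a nonlocal estimate for the product with the cut-off. A textbook account of the fractional spaces is \cite{Le}, and the Bessel potential scale is treated in \cite{MPS}.

The idea behind \eqref{split} is not new. Discarding very high and very low frequencies is the standard way to prove density in homogeneous Besov spaces, where one truncates the Littlewood--Paley series; see \cite[Chapter 2]{BCD} and \cite[Section 2]{Ga}. To reach the theorem above by that route, one must prove that \eqref{def} is equivalent to a dyadic norm and then return from distributions to functions modulo constants. Our observation is that, with a compactly supported kernel, \eqref{split} can be estimated directly from \eqref{def} in a few lines, including when $p=1$. The Sobolev, Morrey and Poincar\'e inequalities that we use are classical. We include their proofs, so that nothing beyond basic real analysis is assumed.

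\subsection{Plan of the paper}
Section \ref{sec:prel} contains the whole argument for completeness and density. Sections \ref{sec:sub}, \ref{sec:super} and \ref{sec:conf} read off the three ranges, and Section \ref{sec:comm} collects two comments. Appendix \ref{app:sob} recalls a proof of the Sobolev inequality. Appendix \ref{app:const}, which the characterisation does not need, recovers the uniformity in $s$ of the Morrey--Campanato inequality of \cite{BGV}.

\section{Preliminaries}\label{sec:prel}

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $u_B$ for the mean of $u$ over a ball $B$. Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and $\eta\in C_c^\infty(\R^n)$ with $\eta=1$ on $B_1$. Set
\[
\rho_t(x)=t^{-n}\rho(x/t),\qquad \eta_k(x)=\eta(x/k).
\]
Constants $C$ depend only on $n,s,p$ and these two functions. We use two standard facts. If $f\in L^p(\R^n)$, then $\|\rho_t*f\|_p\le\|f\|_p$, and $\rho_t*f\to f$ in $L^p$ as $t\to0$. If $v\in L^1_{\rm loc}(\R^n)$ and $\nabla v\in L^p$, then
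\begin{equation}\label{ftc}
\|\delta_hv\|_p\le|h|\,\|\nabla v\|_p .
\end{equation}

\subsection{An estimate on increments}

\begin{lemma}\label{lem:basic}
For every $u\in X$ and $r>0$,
\begin{equation}\label{incr}
\int_{B_r}\|\delta_hu\|_p^p\,dh\le C\,r^{n+sp}\,[u]^p .
\end{equation}
Moreover, for every ball $B$ of radius $r$ and every $K\in C_c^\infty(B_r)$ with $\int K=0$,
\begin{align}
\int_B|u-u_B|^p\,dx&\le C\,r^{sp}\,[u]^p,\label{camp}\\
\|K*u\|_p&\le C\,r^{n+s}\,\|K\|_\infty\,[u].\label{ker}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{incr} is immediate from \eqref{def} if $s<1$, and from \eqref{ftc} if $s=1$. As in \cite{Mi}, Jensen's inequality bounds the left side of \eqref{camp} by $|B|^{-1}\int_{B_{2r}}\|\delta_hu\|_p^p\,dh$, and \eqref{incr} applies. Finally, $K*u=\int_{B_r}K(-h)\,\delta_hu\,dh$ because $\int K=0$. Hence $\|K*u\|_p\le\|K\|_\infty\int_{B_r}\|\delta_hu\|_p\,dh$, and \eqref{ker} follows from H\"older's inequality and \eqref{incr}.
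\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
$X/\R$ is a Banach space.
\end{lemma}

\begin{proof}
Take a Cauchy sequence, with representatives $u_m$ of mean zero on $B_1$. If $v\in X$ has mean zero on $B_1$ and $R\ge1$, then $|v_{B_R}|\le|B_1|^{-1/p}\|v-v_{B_R}\|_{L^p(B_R)}$. So \eqref{camp} gives
\[
\|v\|_{L^p(B_R)}\le C\,(1+R^{n/p})\,R^s\,[v].
\]
Thus $u_m$ converges in $L^p_{\rm loc}$ to some $u$. If $s=1$, then $\nabla u_m$ converges in $L^p$, and its limit must be $\nabla u$. If $s<1$, Fatou's lemma along an almost everywhere convergent subsequence gives $[u-u_m]\le\sup_{k\ge m}[u_k-u_m]$. In both cases $u\in X$ and $[u-u_m]\to0$.
\end{proof}

\subsection{Approximation by convolution}

\begin{theorem}\label{thm:dense}
Let $u\in X$. If $s=p=n=1$, assume also that $\int_\R u'\,dx=0$. Then there are $\varphi_m\in C_c^\infty(\R^n)$ with $[u-\varphi_m]\to0$.
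\end{theorem}

\begin{proof}
We treat the three terms of \eqref{split}, with $0<\varepsilon<t$.

\medskip\noindent
{\bf Part 1: the middle term is a limit of test functions.}
The kernel $\rho_\varepsilon-\rho_t$ and its partial derivatives have integral zero. By \eqref{ker}, the smooth function $v=(\rho_\varepsilon-\rho_t)*u$ belongs to $W^{1,p}(\R^n)$. Hence the test functions $\eta_kv$ tend to $v$ in $W^{1,p}(\R^n)$. They also tend to $v$ in seminorm, because $[w]\le C\|w\|_{W^{1,p}(\R^n)}$. For $s<1$, this last inequality follows by inserting $\|\delta_hw\|_p\le\min\{2\|w\|_p,|h|\,\|\nabla w\|_p\}$ in \eqref{def}.

It remains to prove that
\begin{equation}\label{limits}
\lim_{\varepsilon\to0}\,[u-\rho_\varepsilon*u]=0\qquad\text{and}\qquad\lim_{t\to\infty}\,[\rho_t*u]=0 .
\end{equation}

\medskip\noindent
{\bf Part 2: the outer terms for $s<1$.}
For almost every $h$ we have $\delta_hu\in L^p$, and therefore
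\[
\|\delta_h(u-\rho_\varepsilon*u)\|_p=\|\delta_hu-\rho_\varepsilon*\delta_hu\|_p\to0\qquad\text{as }\varepsilon\to0 .
\]
By \eqref{ftc}, and by \eqref{ker} with $K=\partial_i\rho_t$ and $r=t$,
\[
\|\delta_h(\rho_t*u)\|_p\le|h|\,\|(\nabla\rho_t)*u\|_p\le C\,|h|\,t^{s-1}\,[u]\to0\qquad\text{as }t\to\infty .
\]
Convolution commutes with $\delta_h$, so both left sides are at most $2\|\delta_hu\|_p$. Dominated convergence in \eqref{def} gives \eqref{limits}. This completes the proof in the fractional case.

\medskip\noindent
{\bf Part 3: the outer terms for $s=1$.}
The first limit in \eqref{limits} holds because $\rho_\varepsilon*\nabla u\to\nabla u$ in $L^p$. For the second, let $f=\partial_iu$ and $R>0$. Writing $\rho_t(\cdot-y)=\rho_t+\delta_{-y}\rho_t$ for $y\in B_R$ and using \eqref{ftc}, we get
\[
\|\rho_t*f\|_p\le\Big|\int_{B_R}f\,dy\Big|\,\|\rho_t\|_p+R\,\|f\|_{L^1(B_R)}\,\|\nabla\rho_t\|_p+\|f\|_{L^p(\R^n\setminus B_R)} .
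\]
Here $\|\rho_t\|_p=C\,t^{n/p-n}$ and $\|\nabla\rho_t\|_p=C\,t^{n/p-n-1}$. Letting $t\to\infty$ and then $R\to\infty$, we find that $\|\rho_t*f\|_p\to0$ if $p>1$, and also if $p=1$ and $\int f=0$.

So let $p=1$. If $n=1$, then $\int f=0$ is our assumption. If $n\ge2$, choose $j\ne i$ and put $\psi_k=x_j\,\eta_k$. Integration by parts gives
\[
\int_{\R^n}\partial_iu\,\partial_j\psi_k\,dx=\int_{\R^n}\partial_ju\,\partial_i\psi_k\,dx .
\]
The gradients $\nabla\psi_k$ are uniformly bounded, and $\nabla\psi_k=e_j$ on $B_k$. As $k\to\infty$, dominated convergence yields $\int f=0$.
\end{proof}

Together with Lemma \ref{lem:complete}, this proves the following.

\begin{corollary}\label{cor:main}
Unless $s=p=n=1$, we have $\D^{s,p}(\R^n)\simeq X/\R$.
\end{corollary}

\section{Characterisation for $sp<n$}\label{sec:sub}

In this range test functions satisfy the Sobolev inequality
\begin{equation}\label{sob}
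\|\varphi\|_{p^\star_s}\le C\,[\varphi],\qquad\varphi\in C^\infty_c(\R^n),\qquad p^\star_s=\frac{np}{n-sp};
\end{equation}
see \cite{Ma} or Appendix \ref{app:sob}.

\begin{theorem}\label{thm:sub}
Let $sp<n$. For every $u\in X$ there is a unique constant $c$ with $u-c\in L^{p^\star_s}(\R^n)$, and $\|u-c\|_{p^\star_s}\le C[u]$. Consequently,
\[
\D^{s,p}(\R^n)\simeq\big\{u\in L^{p^\star_s}(\R^n)\,:\,[u]<\infty\big\}.
\]
\end{theorem}

\begin{proof}
Take $\varphi_m$ from Theorem \ref{thm:dense}. By \eqref{sob}, they converge in $L^{p^\star_s}$ to some $v$ with $\|v\|_{p^\star_s}\le C[u]$. Apply \eqref{camp} to $u-\varphi_m$ and let $m\to\infty$. This shows that $u-v$ is constant on every ball, hence on $\R^n$. Uniqueness holds because the only constant in $L^{p^\star_s}(\R^n)$ is zero. Thus the quotient map is an isometric bijection from $X\cap L^{p^\star_s}(\R^n)$ onto $X/\R$, and Corollary \ref{cor:main} applies.
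\end{proof}

\section{Characterisation for $sp>n$}\label{sec:super}

Let $C^{0,\alpha}(\R^n)$ be the space of functions, bounded or not, with $\sup_{x\ne y}|u(x)-u(y)|/|x-y|^\alpha<\infty$.

\begin{theorem}\label{thm:super}
Let $sp>n$ and $\alpha=s-n/p$. Every $u\in X$ agrees almost everywhere with a function satisfying
\begin{equation}\label{morrey}
|u(x)-u(y)|\le C\,[u]\,|x-y|^\alpha\qquad\text{for all }x,y\in\R^n .
\end{equation}
Consequently,
\[
\D^{s,p}(\R^n)\simeq\big\{u\in C^{0,\alpha}(\R^n)\,:\,[u]<\infty\big\}/\R .
\]
\end{theorem}

\begin{proof}
We follow Campanato \cite{Ca}. If $B'\subset B$ are balls of radii $r$ and $2r$, then \eqref{camp} and H\"older's inequality give
\begin{equation}\label{means}
|u_{B'}-u_B|\le\frac{2^n}{|B|}\int_B|u-u_B|\,dx\le C\,r^\alpha\,[u].
\end{equation}
Summing over the balls $B_{2^{-k}r}(x)$, we get $|u(x)-u_{B_r(x)}|\le C\,r^\alpha[u]$ at every Lebesgue point $x$. Let $x\ne y$ be Lebesgue points and $r=|x-y|$. Both $B_r(x)$ and $B_r(y)$ lie in $B_{2r}(x)$, so two more uses of \eqref{means} give \eqref{morrey} for these points. Lebesgue points have full measure, and $u$ extends from them by continuity. The quotient in the statement is therefore $X/\R$, and Corollary \ref{cor:main} applies.
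\end{proof}

\section{Characterisation for $sp=n$}\label{sec:conf}

\subsection{General case}
For $1\le q<\infty$, the Campanato space $\mathcal L^{q,n}(\R^n)$ consists of the $u\in L^q_{\rm loc}(\R^n)$ such that $|B|^{-1}\int_B|u-u_B|^q\,dx$ is bounded over all balls $B$. For $q=1$ it is $BMO(\R^n)$.

\begin{theorem}\label{thm:conf}
Let $sp=n$ and $s<n$. Then
\[
\D^{s,p}(\R^n)\simeq\big\{u\in\mathcal L^{p,n}(\R^n)\,:\,[u]<\infty\big\}/\R=\big\{u\in BMO(\R^n)\,:\,[u]<\infty\big\}/\R .
\]
\end{theorem}

\begin{proof}
By \eqref{camp} and H\"older's inequality, $X\subset\mathcal L^{p,n}(\R^n)\subset BMO(\R^n)$. Both quotients thus equal $X/\R$, and Corollary \ref{cor:main} applies.
\end{proof}

\subsection{The exceptional case $s=p=n=1$}
Let $C_0(\R)$ be the space of continuous functions that vanish at infinity.

\begin{theorem}\label{thm:exc}
We have $\D^{1,1}(\R)\simeq\big\{u\in C_0(\R)\,:\,u'\in L^1(\R)\big\}$.
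\end{theorem}

\begin{proof}
The functional $u\mapsto\int_\R u'$ is continuous on the Banach space $X/\R$ and vanishes on test functions. By Theorem \ref{thm:dense}, test functions are dense in its kernel $N$, so $\D^{1,1}(\R)\simeq N$. Every $u\in X$ has the form $u(x)=c+\int_{-\infty}^xu'$, and this function lies in $C_0(\R)$ exactly when $c=0$ and $\int_\R u'=0$. Hence the quotient map is an isometric bijection from $X\cap C_0(\R)$ onto $N$.
\end{proof}

\section{Comments}\label{sec:comm}

\noindent{\bf 1.} The approximating functions $\eta_k\,\big((\rho_\varepsilon-\rho_t)*u\big)$ depend linearly on $u$ and do not involve $s$ or $p$. If $u$ satisfies the hypothesis of Theorem \ref{thm:dense} for finitely many pairs $(s,p)$, one sequence of test functions therefore approximates it in all those seminorms.

\medskip
\noindent{\bf 2.} The null sequences of \cite[Lemmas 4.1 and 5.1]{BGV} explain why the quotient by constants is necessary when $sp\ge n$ and $p>1$. We did not need them, but their existence is easy to see. By scaling, $[\eta_k]=k^{n/p-s}[\eta]$ is bounded for $k\ge1$. The functions $\nabla\eta_k$ (if $s=1$) or $(\eta_k(x)-\eta_k(y))|x-y|^{-n/p-s}$ (if $s<1$) are thus bounded in $L^p$. They tend to zero pointwise, hence weakly. Mazur's lemma gives convex combinations $\varphi_m$ of $\{\eta_k:k\ge m\}$ with $[\varphi_m]\to0$, although $\varphi_m=1$ on $B_m$.

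\appendix

\section{The Sobolev inequality}\label{app:sob}

We derive \eqref{sob} from \eqref{incr} by Maz'ya's truncation method \cite{Ma,BCLS}. Put $q=p^\star_s$ and $\theta=sp/n<1$, so that $q-p=\theta q$.

Let $v\ne0$ be Lipschitz with compact support, let $\mu=|\{v\ne0\}|$, and choose $r$ with $|B_r|=2\mu$. For each $x$, the set of $h\in B_r$ with $v(x+h)=0$ has measure at least $\mu$. Hence $\mu\,|v(x)|^p\le\int_{B_r}|\delta_hv(x)|^p\,dh$. Integrating in $x$ and using \eqref{incr}, we get
\begin{equation}\label{fk}
\|v\|_p^p\le C\,|\{v\ne0\}|^{\theta}\,[v]^p ,
\end{equation}
which also holds for $v=0$.

Given $\varphi\in C_c^\infty(\R^n)$ and $k\in\mathbb Z$, set
\[
v_k=\min\big\{(|\varphi|-2^k)_+,\,2^k\big\},\qquad a_k=2^{kq}\,\big|\{|\varphi|>2^k\}\big|,\qquad S=\sum_k a_k<\infty .
\]
The $v_k$ are nondecreasing functions of $|\varphi|$ and their sum is $|\varphi|$. Therefore $\sum_k|\delta_hv_k|\le|\delta_h\varphi|$, and also $\sum_k|\nabla v_k|\le|\nabla\varphi|$ almost everywhere. Since $p\ge1$, it follows that $\sum_k[v_k]^p\le[\varphi]^p$. As $v_k=2^k$ where $|\varphi|>2^{k+1}$, inequality \eqref{fk} gives
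\[
a_{k+1}\le2^q\,2^{k(q-p)}\,\|v_k\|_p^p\le C\,a_k^\theta\,[v_k]^p\le C\,S^\theta\,[v_k]^p .
\]
Summing over $k$ yields $S^{p/q}=S^{1-\theta}\le C[\varphi]^p$. Since $\|\varphi\|_q^q\le2^qS$, this proves \eqref{sob}.

\section{Dependence of the constants on $s$}\label{app:const}

In \cite[Theorem 2.4]{BGV}, inequality \eqref{camp} is proved for test functions, by real interpolation, with a constant depending only on $n$ and $p$. Here we obtain this for all $u\in X$, using the familiar monotonicity properties of the modulus of continuity (compare \cite[Lemma A.1]{BLP}). It suffices to prove \eqref{incr} with such a constant for $s<1$.

The function $\omega(h)=\|\delta_hu\|_p$ is subadditive. Let $\Omega(t)=\sup_{|h|\le t}\omega(h)$. For $|h|\le t$, average the inequality $\omega(h)^p\le2^{p-1}\big(\omega(z)^p+\omega(h-z)^p\big)$ over $z\in B_{t/2}(h/2)$. Both $z$ and $h-z$ lie in $B_t$, so
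\[
\Omega(t)^p\le\frac{2^{p+n}}{|B_t|}\int_{B_t}\omega^p\,dh .
\]
Subadditivity also gives $\Omega(r)\le\lceil r/t\rceil\,\Omega(t)$. Hence $\Omega(t)\ge\frac12\min\{1,t/r\}\,\Omega(r)$ for all $r,t>0$. Integrating these two bounds on $\Omega(t)^p$ against $t^{-sp-1}\,dt$, we obtain
\[
\frac{r^{-sp}\,\Omega(r)^p}{2^p\,p\,s(1-s)}\le\int_0^\infty\frac{\Omega(t)^p}{t^{sp+1}}\,dt\le\frac{2^{p+n}}{(n+sp)\,|B_1|}\,\frac{[u]^p}{s(1-s)} .
\]
Thus $\Omega(r)^p\le C(n,p)\,r^{sp}\,[u]^p$, and \eqref{incr} and \eqref{camp} hold with constants independent of $s$. The proof of Theorem \ref{thm:super} then gives \eqref{morrey} with constant $C(n,p)/(1-2^{-\alpha})$, which is the uniformity stated in \cite[Corollary 2.7]{BGV}.

\end{document}
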